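\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{col}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\om}{\omega}
\newcommand{\Up}{\Upsilon}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\p}{\partial}

\begin{document}

\title{A one-point criterion for conformally K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunajski and Gover identified the K\"ahler metrics in a conformal class with
those parallel sections of a prolongation bundle which satisfy non-linear
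algebraic constraints at every point. We prove that in dimension six it is
enough to impose the constraints at one point. In higher dimensions the same is
true provided that one four-form, algebraic in the Weyl tensor, also vanishes at
that point. The K\"ahler metric then exists away from a discrete set, which on a
compact manifold has at most one element.

The extra condition cannot be omitted in any even dimension $n\geq 8$: the
possible values of the four-form are exactly the trace-free Hermitian
three-algebras of Bagger and Lambert. We also write the constraints as a single
$O(n+1,1)$-invariant quadratic equation on a Weyl-corrected tractor three-form.
In dimension four this equation is self-duality, up to orientation, so it
provides the analogue of self-duality asked for by Dunajski and Gover.
\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a connected smooth Riemannian manifold of dimension $n=2m\geq 6$.
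If a rescaling $\hat g=\Omega^2g$ is K\"ahler, with K\"ahler form $\hat\om$, then
$\om=\Omega^{-3}\hat\om$ solves the conformal Killing--Yano (CKY) equation, which
is linear. How much must be known about a solution of this equation to be sure
that it comes from a K\"ahler metric? We shall show that its two-jet at any one
point decides the matter, and give the exact condition.

The CKY two-forms are in bijection with the parallel sections
$\Psi=(\om,K,\mu,\Sigma)$ of a connection $\cD$ on the bundle
\[
E=\Lambda^2(M)\oplus\Lambda^1(M)\oplus\Lambda^3(M)\oplus\Lambda^2(M),
\]
see \cite{Sem,GS,DG}. Dunajski and Gover \cite[Theorem 4.1]{DG} proved that the
K\"ahler structures in the conformal class correspond to the parallel sections
which satisfy a system of algebraic constraints $\cQ(\Psi)=0$ \emph{on all of}
$M$. We recall this system in \eqref{Q}. Besides the obstructions coming from the
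holonomy of $\cD$, their theorem therefore leaves a second family of
obstructions, obtained by repeatedly differentiating the constraints. This does
not happen in dimension four. There the constraints define the parallel
sub-bundle of self-dual tractor three-forms \cite{DT}, and so they hold
everywhere as soon as they hold at one point. Finding an analogue of this
description for $n>4$ is posed as an open problem in \cite[\S6]{DG}.

Our results are stated in terms of a three-form $\tau$ and a four-form $\Theta$,
both quadratic in $\Psi$, which are introduced in \S\ref{sec2}. The main result,
Theorem \ref{main} in \S\ref{sec3}, shows that if
\begin{equation}\label{intro}
\om^a{}_b\,\om^b{}_c=-\sigma^2\delta^a{}_c\neq0,\qquad \tau=0,\qquad\Theta=0
\end{equation}
\emph{at a single point}, then $\om$ has only isolated zeros and defines a
K\"ahler metric away from them. There is also a version of \eqref{intro} for the
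case when the chosen point is a zero of $\om$. No analyticity or genericity is
assumed, and \eqref{intro} contains no derivatives of the curvature.

For $n=6$ the conditions \eqref{intro} are equivalent to $\cQ(\Psi)=0$ at the
point. For $n\geq8$ they require in addition that one primitive $(2,2)$
component of the Weyl tensor vanishes there. Thus the whole second family of
obstructions reduces to this one component.

In \S\ref{sec4} we show that this is optimal. Theorem \ref{three} determines all
the values which $\Theta$ can take at a point where $\cQ(\Psi)=0$. As a
consequence, the constraints $\cQ(\Psi)=0$ alone propagate from any submanifold
of codimension at most seven, but not from codimension eight (Corollary
\ref{codim}). The counterexamples are polynomial metrics which are nowhere
conformal to K\"ahler. In \S\ref{sec5} we give the tractor form of the
constraints (Theorem \ref{tractor}).

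Two earlier facts point towards Theorem \ref{main}. First, $|\nabla J|$ is
constant on a nearly K\"ahler manifold \cite{Gray}. This propagates the condition
$\tau=0$ if the first equation in \eqref{intro} is already known everywhere.
Secondly, the trace-free part of $\om_{ac}\om_b{}^c$ is a conformal Killing
tensor, and so is determined by its four-jet at a point \cite{BCEG}. That jet,
however, involves derivatives of the curvature. We use neither fact. Our proof
rests on the second Bianchi identity for a Weyl connection determined by $\om$.
For the related questions of uniqueness of the K\"ahler scale, and of existence
of Killing scales, see \cite{MMP} and \cite{GGL} respectively.

\section{Quadratic invariants of the prolonged system}\label{sec2}
We identify vectors with one-forms, and write $e_a$ for an orthonormal frame. For
differential forms we set
\[
\alpha_a=e_a\hook\alpha,\qquad \alpha\bullet\beta=\sum_a\alpha_a\wedge\beta_a .
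\]
A two-form $\om$ defines an endomorphism $J$ and a number $\sigma\geq0$ by
$\om(u,v)=g(u,Jv)$ and $n\sigma^2=\om_{ab}\om^{ab}$. We call $\om$
\emph{Hermitian} if $J^2=-\sigma^2\,\mathrm{Id}\neq0$. The form $\om$ acts on
covariant tensors by the derivation $\om\cdot T=\sum T(\dots,J\,\cdot\,,\dots)$,
and on forms $\om\cdot\alpha=\om\bullet\alpha$.

The Riemann tensor is $R=C+g\barwedge P$, where $C$ and $P$ are the Weyl and
Schouten tensors and
\[
(g\barwedge P)_{abcd}=g_{ac}P_{bd}-g_{bc}P_{ad}+g_{bd}P_{ac}-g_{ad}P_{bc}.
\]
We use this last formula also for non-symmetric $P$. We write $\mathsf R_{ab}$ and
$\mathsf C_{ab}$ for the two-forms with components $R_{abcd}$ and $C_{abcd}$, and
$P_a$ for the one-form with components $P_{ab}$.

In this notation the prolongation of \cite[\S2]{DG} reads
\begin{align}
\nabla_a\om&=\mu_a+e_a\wedge K,\label{p0}\\
\nabla_aK&=\Sigma_a-P_a\hook\om,\label{p1}\\
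\nabla_a\mu&=-e_a\wedge\Sigma-P_a\wedge\om
-\tfrac12\textstyle\sum_b\mathsf C_{ab}\wedge\om_b,\label{p2}
\end{align}
together with an expression for $\nabla\Sigma$ which is linear in $\Psi$ and whose
form we shall not need. These four equations make up $\cD\Psi=0$. The first is the
CKY equation. It implies the others, as well as the integrability condition
\begin{equation}\label{weyl}
\om\cdot C=0 .
\end{equation}
If $\hat g=\Omega^2g$ and $\Up=d\log\Omega$, then solutions transform by
\begin{equation}\label{trans}
\hat\om=\Omega^3\om,\qquad \hat K=\Omega(K+\Up\hook\om),\qquad
\hat\mu=\Omega^3(\mu+\Up\wedge\om).
\end{equation}

Where $\om$ is non-degenerate, define $\eta$ by $K=\eta\hook\om$. The constraints
$\cQ(\Psi)=0$ of \cite{DG} are
\begin{equation}\label{Q}
\om\ \text{is Hermitian},\qquad \mu=\eta\wedge\om,\qquad
\Sigma=\eta\wedge K-\tfrac12|\eta|^2\om+\Sigma^C,
\end{equation}
where\footnote{A factor $|\om|^{-2}$, which is forced by homogeneity, is missing
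from the corresponding term in the arXiv version of \cite{DG}. The proof of Lemma
\ref{lemQ} rederives the formula.}
\[
\Sigma^C_{ab}=\frac1{2(n-4)}\Big(C_{abcd}\om^{cd}
-\frac{C_{cdef}\om^{cd}\om^{ef}}{2(n-2)\sigma^2}\,\om_{ab}\Big).
\]
We shall work instead with the polynomial expressions
\begin{equation}\label{tauTheta}
\tau=K\wedge\om-\om\bullet\mu,\qquad
\Theta=\om\wedge\Sigma+\tfrac12\mu\bullet\mu-W,
\end{equation}
where $W=\frac18\sum_{a,b}\mathsf C_{ab}\wedge\om_a\wedge\om_b$. For the rest of
this section $\Psi$ is a parallel section.

\begin{lemma}\label{lemd}
We have $d\tau=4\Theta$. Under a conformal rescaling $\hat\tau=\Omega^4\tau$ and
$\hat\Theta=\Omega^4(\Theta+\Up\wedge\tau)$.
\end{lemma}
\begin{proof}
Put $\varphi=\sum e_a\wedge(P_a\hook\om)$. Equations \eqref{p0}--\eqref{p2} give
\begin{align*}
d(K\wedge\om)&=(2\Sigma-\varphi)\wedge\om-3K\wedge\mu,\\
\textstyle\sum e_a\wedge(\nabla_a\om\bullet\mu)&=-2\mu\bullet\mu-3K\wedge\mu,\\
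\textstyle\sum e_a\wedge(\om\bullet\nabla_a\mu)&=-2\om\wedge\Sigma-\varphi\wedge\om+4W.
\end{align*}
To obtain the term $4W$, apply the derivation $\om\,\cdot$ to
$\sum e_a\wedge\mathsf C_{ab}\wedge\om_b$, which vanishes by the first Bianchi
identity, and use $\om\cdot e_a=\om_a$. Subtracting the last two lines from the
first gives $d\tau=4\Theta$. The law for $\tau$ follows from \eqref{trans} and
$\om\cdot(\Up\wedge\om)=(\Up\hook\om)\wedge\om$. Its exterior derivative is the
law for $\Theta$.
\end{proof}

If $\om$ is non-degenerate then $\tau=-\om\cdot(\mu-\eta\wedge\om)$. If moreover
$\mu=\eta\wedge\om$, then $\mu\bullet\mu=\om\wedge(|\eta|^2\om-2\eta\wedge K)$, and
so
\begin{equation}\label{Theta2}
\Theta=\om\wedge\big(\Sigma-\eta\wedge K+\tfrac12|\eta|^2\om\big)-W .
\end{equation}

\begin{lemma}\label{lemQ}
At a point where $\om$ is Hermitian, $\cQ(\Psi)=0$ if and only if $\tau=0$ and
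$\Theta$ is primitive. In that case $-\Theta$ is the primitive part of $W$ and
has type $(2,2)$. If $n=6$, it vanishes.
\end{lemma}
\begin{proof}
Multiplying $\Psi$ by a constant, we may assume that $\sigma=1$ at the point. The
eigenvalues of $\om\,\cdot$ on three-forms are $\pm i$ and $\pm3i$. So $\tau=0$ is
equivalent to $\mu=\eta\wedge\om$.

Let $\Lambda$ be the contraction with $\om$, normalised by $\Lambda\om=m$. For
two-forms,
\[
\Lambda(\alpha\wedge\beta)=(\Lambda\alpha)\beta+(\Lambda\beta)\alpha
-\om^{cd}\alpha_c\wedge\beta_d .
\]
In particular $\Lambda(\om\wedge\alpha)=(m-2)\alpha+(\Lambda\alpha)\om$. By
\eqref{weyl}, $W$ has type $(2,2)$ and $\phi_{ab}=\frac12C_{abcd}\om^{cd}$ has type
$(1,1)$. Take $\alpha=\mathsf C_{ab}$ and $\beta=\om_a\wedge\om_b$ in the displayed
identity, and sum over $a,b$. The first two terms each give $2\phi$, and the third
is a trace of $C$. Hence $\Lambda W=\frac12\phi$.

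The unique solution of $\Lambda(\om\wedge\alpha)=\frac12\phi$ is $\alpha=\Sigma^C$,
and the claims follow from \eqref{Theta2}. In dimension six there are no
non-zero primitive four-forms.
\end{proof}

In particular the condition $\cQ(\Psi)=0$ at a point is conformally invariant.

\begin{lemma}\label{lemN}
If $\cQ(\Psi)=0$ at $p$, then after a conformal rescaling
\begin{equation}\label{normal}
J^2=-\mathrm{Id},\qquad\nabla\om=0,\qquad\nabla K=0\qquad\text{at }p .
\end{equation}
Whenever \eqref{normal} holds, $\Theta(p)$ has type $(2,2)$, and at $p$
\begin{equation}\label{second}
\Theta(x,y,\bar u,\bar v)=R(x,y,\bar u,\bar v),\qquad
\nabla_\xi\mu=-J\xi\hook\Theta,\qquad \nabla_\xi\tau=\xi\hook\Theta
\end{equation}
for all $x,y,u,v\in T^{1,0}_pM$ and $\xi\in T_pM$.
\end{lemma}
\begin{proof}
Choose the one-jet of $\Omega$ so that $\sigma=1$ and $K=0$ at $p$. By \eqref{Q},
$\mu=0$ and $\Sigma=\Sigma^C$ there, whatever the Hessian of $\Omega$ is. As
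$\Sigma^C$ has type $(1,1)$, we have $\Sigma_a=P'_a\hook\om$ for a symmetric
tensor $P'$. Choose the Hessian so that $P(p)=P'$. Then \eqref{p0} and \eqref{p1}
give \eqref{normal}.

Now assume \eqref{normal}. Then $\Sigma_a=P_a\hook\om$, and since $\Sigma$ is skew,
$P$ commutes with $J$. Thus $\om\cdot R=0$, and \eqref{p2} becomes
$\nabla_a\mu=-\frac12\sum_b\mathsf R_{ab}\wedge\om_b$. This tensor is annihilated
by $\om\,\cdot$, so up to conjugation its only components are
\begin{align*}
(\nabla_x\mu)(y,\bar u,\bar v)
&=-\tfrac i2\big(R(\bar u,\bar v,x,y)-R(y,\bar u,x,\bar v)-R(\bar v,y,x,\bar u)\big)\\
&=-iR(x,y,\bar u,\bar v).
\end{align*}
Let $\Theta'$ be the real $(2,2)$-form which agrees with $R$ on
$(x,y,\bar u,\bar v)$. We have shown that $\nabla_\xi\mu=-J\xi\hook\Theta'$. Hence
$\nabla_\xi\tau=-\om\cdot\nabla_\xi\mu=\xi\hook\Theta'$ and $d\tau=4\Theta'$. By
Lemma \ref{lemd}, $\Theta'=\Theta$.
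\end{proof}

\section{Propagation of the nonlinear conditions}\label{sec3}
Let $\cK_p\subset E_p$ be the cone of those $(\om,K,\mu,\Sigma)$ for which either
\begin{enumerate}
\item[(i)] $\om$ is Hermitian, $\tau=0$ and $\Theta=0$; or
\item[(ii)] $\om$, $K$ and $\mu$ vanish, and $\Sigma$ is Hermitian.
\end{enumerate}
It depends only on $g$ and $C$ at $p$. By a \emph{K\"ahler structure with poles}
we mean a K\"ahler structure $(\hat g,\hat\om)$, with $\hat g$ conformal to $g$,
on the complement of a closed discrete (possibly empty) subset of $M$. Two such
structures are identified if they agree where both are defined. The points to
which the structure does not extend are its poles. For example, the flat metric
on $\C^m$ is a K\"ahler structure with one pole on the round sphere $S^n$.

\begin{theo}\label{main}
Let $(M,g)$ be connected, of even dimension $n\geq6$, and let $p$ be any point of
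$M$. The formulae $\hat g=\sigma^{-2}g$, $\hat\om=\sigma^{-3}\om$ give a
one-to-one correspondence between parallel sections $\Psi$ of $(E,\cD)$ with
$\Psi(p)\in\cK_p$ and K\"ahler structures with poles. The poles are the zeros of
$\om$. If $M$ is compact, there is at most one pole.

If $n=6$, condition {\rm(i)} is equivalent to $\cQ(\Psi)=0$ at $p$.
\end{theo}

We shall deduce this from a statement in which the condition on $J^2$ is also
relaxed. Call a two-form \emph{progression-free} if it is non-zero and no three
distinct eigenvalues of its endomorphism $J$ form an arithmetic progression. Such
a form is non-degenerate, because the spectrum is symmetric about $0$. Hermitian
forms are progression-free, and so is an open dense set of two-forms.

\begin{theo}\label{general}
Let $\Psi$ be a parallel section, and suppose that at some point $p$ either
\begin{enumerate}
\item[(a)] $\om$ is progression-free and, after a conformal rescaling,
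$\nabla\om=0$ and $\nabla\nabla\om=0$ at $p$; or
\item[(b)] $\Psi(p)=(0,0,0,\Sigma)$ with $\Sigma$ progression-free.
\end{enumerate}
Then the zeros of $\om$ are isolated. Away from them $\sigma^{-3}\om$ is
non-degenerate and parallel for $\sigma^{-2}g$, and this metric is K\"ahler. At
each zero $\Psi=(0,0,0,\Sigma)$, where the eigenvalues of $\Sigma$ are those of
$\sigma^{-1}\om$ multiplied by a positive constant.
\end{theo}

The proof has an algebraic step and an analytic step. For the first, let
$\mathcal Z$ be the space of pairs $z=(\chi_{kabcd},\pi_{kab})$ of tensors on
Euclidean $\R^n$ such that each $\chi_k$ has the symmetries of a Weyl tensor, and
the tensors
\[
Z_k=\chi_k+g\barwedge\pi_k,\qquad f_{kab}=\pi_{kba}-\pi_{kab}
\]
satisfy $Z_{[kab]cd}=0$ and $f_{[kab]}=0$. For a two-form $\om$ define linear maps
on $\mathcal Z$ by
\begin{align*}
L_\om z&=\big(\om\cdot\chi_k,\ \pi_{ka}{}^e\om_{eb}+\pi_{kb}{}^e\om_{ea}\big),\\
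N_\om z&=Z_{kabc}{}^e\om_{ed}+Z_{kabd}{}^e\om_{ce}+f_{kab}\om_{cd}.
\end{align*}

\begin{prop}\label{alg}
If $\om$ is progression-free, there is a constant $c$ such that
$|N_\om z|\leq c|L_\om z|$ for all $z\in\mathcal Z$.
\end{prop}
\begin{proof}
It is enough to show that $L_\om z=0$ implies $N_\om z=0$. As in the study of
\eqref{weyl} in \cite{MT}, we take components in a complex eigenbasis of $J$. Let
the eigenvalues be $iw_a$. We choose the basis closed under conjugation
$a\mapsto\bar a$, so that $w_{\bar a}=-w_a\neq0$, and such that $g_{ab}=1$ if
$b=\bar a$ and $g_{ab}=0$ otherwise. There is no summation over repeated indices
in this proof.

The equation $L_\om z=0$ says that
\begin{equation}\label{wt}
\chi_{kabcd}=0\quad\text{unless}\quad w_a+w_b+w_c+w_d=0,
\end{equation}
and that $\pi_{kab}=w_a\psi_{kab}$ with $\psi_{kab}=-\psi_{kba}$. Thus
$f_{kab}=-(w_a+w_b)\psi_{kab}$. With $y_{abd}=\pi_{abd}-\pi_{bad}$, the identity
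$Z_{[kab]cd}=0$ becomes
\begin{equation}\label{bianchi}
\sum_{\mathrm{cyclic}\ (k,a,b)}\big(\chi_{kabcd}-g_{kc}y_{abd}+g_{kd}y_{abc}\big)=0 .
\end{equation}

\emph{Step 1: $y_{abd}=0$ if $w_a+w_d\neq0$ and $w_b+w_d\neq0$.}
Put $w=w_a+w_b+w_d$. There is an index $k\notin\{a,b,\bar d\}$ with $w_k\neq w$.
Indeed, at least $m\geq3$ indices have $w_k\neq w$. If they were all among
$a,b,\bar d$, then $m=3$, the eigenvalues would be $\pm iw$, and
$w_a=w_b=-w_d=-w$. This would give $w=-w$, which is impossible.

Take this $k$ and $c=\bar k$ in \eqref{bianchi}. The three $\chi$ terms vanish by
\eqref{wt}, since the relevant sums are $w-w_k$, $w_b+w_d$ and $w_a+w_d$. The only
non-zero metric coefficient which occurs is $g_{kc}$. So $y_{abd}=0$.

\emph{Step 2: $f=0$.} Fix $k,a,b$ with $w_a+w_b\neq0$. We must show that
$\psi_{kab}=0$.

Suppose first that $w_k+w_a$ and $w_k+w_b$ are both non-zero. By Step 1, $y$
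vanishes on all permutations of $(k,a,b)$. On these permutations $\psi_{kab}/w_k$
is therefore symmetric in the first two indices and skew in the last two, so it
vanishes.

Suppose next that exactly one of the two sums is zero, say $w_k+w_a=0$. Step 1
gives $y_{kab}=0$, that is $\psi_{kab}=\psi_{abk}$. Then $f_{[kab]}=0$ gives
\[
0=(w_a+w_b)\psi_{kab}+(w_b+w_k)\psi_{abk}=2w_b\psi_{kab}.
\]
Finally, if both sums are zero then $f_{abk}=f_{bka}=0$, and so $f_{kab}=0$.

\emph{Step 3.} Now $\pi_{kab}$ is symmetric in $a,b$, and vanishes unless
$w_a+w_b=0$. So each $Z_k$ is an algebraic curvature tensor, and $Z$ satisfies
\eqref{wt} in place of $\chi$. Suppose that $Z_{kabcd}\neq0$. One of $Z_{abkcd}$
and $Z_{bkacd}$ is non-zero, whence $w_k\in\{w_a,w_b\}$. By the pair symmetry also
$w_k\in\{w_c,w_d\}$. We may assume that $w_a=w_c=w_k$, and then $w_b+w_d=-2w_k$.

Thus $w_b,w_{\bar k},w_d$ is an arithmetic progression, and it must be constant.
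Hence $w_c+w_d=0$. All the components $i(w_c+w_d)Z_{kabcd}$ of $N_\om z$
therefore vanish.
\end{proof}

For the analytic step, let $U$ be the open set where $\om$ is non-degenerate. On
$U$ put $\Up=-\eta$. This one-form is not yet known to be closed. Let $D$ be the
torsion-free Weyl connection
\[
D_av^b=\nabla_av^b+\Up_av^b-\Up^bv_a+\delta_a{}^b\,\Up_cv^c ,
\]
acting on densities of weight $w$ as $d+w\Up$. We give $g_{ab}$ and $C_{abcd}$
weight $2$, and $\om_{ab}$ weight $3$. Then $Dg=0$, and the calculation which gives
\eqref{trans} shows that $D\om$ is the three-form
\[
\nu=\mu+\Up\wedge\om .
\]
Set
\[
P^D_{ab}=P_{ab}-\nabla_a\Up_b+\Up_a\Up_b-\tfrac12|\Up|^2g_{ab}.
\]
The curvature of $D$ has the skew part $R^D=C+g\barwedge P^D$ and the scalar part
$F=d\Up$, with $F_{ab}=P^D_{ba}-P^D_{ab}$. Thus
\begin{equation}\label{B}
B_{abcd}:=D_a\nu_{bcd}-D_b\nu_{acd}
=R^D_{abc}{}^e\om_{ed}+R^D_{abd}{}^e\om_{ce}+F_{ab}\om_{cd}.
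\end{equation}

Along a curve $\gamma$ in $U$ we take components in a $D$-parallel conformal
frame, and use their Euclidean norms. Such a frame is orthonormal for $\Omega^2g$,
where $\dot\Omega=\Up(\dot\gamma)\Omega$. The components of a covariant $k$-tensor
of weight $w$ are $\Omega^{w-k}$ times its components in a $g$-orthonormal frame.
Put $\kappa_0=|C|+|P^D|$ and $\kappa_1=|DC|+|DP^D|$.

\begin{prop}\label{ode}
Let $\om_0$ be a constant progression-free two-form on $\R^n$. There is a constant
$c$ such that along any curve in $U$
\[
|\dot\om|\leq c|\dot\gamma||\nu|,\qquad |\dot\nu|\leq c|\dot\gamma||B|,\qquad
|\dot B|\leq c|\dot\gamma|\big(\kappa_0|\nu|+\kappa_1|\om-\om_0|\big).
\]
\end{prop}
\begin{proof}
The first inequality follows from $D\om=\nu$. The second holds because the linear
map $D\nu\mapsto B$ is injective: an element of its kernel is symmetric in the
first two indices and skew in the second and third.

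Differentiating $K=-\Up\hook\om$, and using \eqref{p0} and \eqref{p1}, gives
\[
P^D_a{}^e\om_{eb}=\big(\Sigma-\Up\hook\mu-\tfrac12|\Up|^2\om\big)_{ab}.
\]
So the symmetric part of the left hand side vanishes on $U$. Apply $D$ to this
identity and to \eqref{weyl}. The pair $z=(DC,DP^D)$ lies in $\mathcal Z$ by the
second Bianchi identity for $D$, and we obtain $|L_\om z|\leq c\kappa_0|\nu|$.
Applying $D$ to \eqref{B} gives $|DB-N_\om z|\leq c\kappa_0|\nu|$. Replacing $\om$
by $\om_0$ changes $L_\om z$ and $N_\om z$ by at most $c\kappa_1|\om-\om_0|$. The
third inequality now follows from Proposition \ref{alg} for $\om_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For a non-zero vector $x$ let $s_x$ be the reflection in $x^\perp$. For any
two-form $\alpha$,
\[
x\wedge(x\hook\alpha)-\tfrac12|x|^2\alpha=-\tfrac12|x|^2s_x^*\alpha ,
\]
where the right hand side is read as zero if $x=0$. Suppose that
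$\Psi(q)=(0,0,0,\Sigma)$ at some point $q$. In normal coordinates $x$ at $q$, with
$r=|x|$, equations \eqref{p0}--\eqref{p2} give
\begin{equation}\label{taylor}
K=x\hook\Sigma+O(r^2),\quad \mu=-x\wedge\Sigma+O(r^2),\quad
\om=-\tfrac12r^2s_x^*\Sigma+O(r^3).
\end{equation}

\emph{Step 1: there is a point of $U$ at which $\om$ is progression-free and
$\nu=B=0$.} In case (a) we work in the given scale. Then $\mu$ and $\Up$ vanish at
$p$ together with their first derivatives, so $p$ is such a point.

In case (b) we treat $p$ as an asymptotically Euclidean end, as is done for zeros
of twistor spinors in \cite{KuR}. By \eqref{taylor}, $U$ contains a punctured ball
around $p$. The components of $r^{-2}\om$, $r^{-1}K$ and $r^{-1}\mu$ are smooth
functions of $(r,x/r)$ up to $r=0$. Therefore $\Up=-2\,dr/r+\beta$ with
$\nabla^j\beta=O(r^{-j})$. The leading terms cancel in both $\nu$ and $P^D$, so in
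the norm of $g$
\[
\nu=O(r^2),\qquad P^D=O(r^{-1}),\qquad DP^D=O(r^{-2}),\qquad DC=O(r^{-1}).
\]
Let $\gamma$ be a radial geodesic, parametrised by $t=1/r$. Along it $r^2\Omega$
has a positive limit. In the parallel frame, $|\dot\gamma|$ and $|\om|$ are thus
bounded, and
\[
|\nu|=O(t^{-2}),\qquad \kappa_0=O(t^{-3}),\qquad |B|=O(t^{-3}),\qquad
\kappa_1=O(t^{-4}).
\]
In particular $\om$ has a limit $\om_0$ as $t\to\infty$. By \eqref{taylor} its
eigenvalues are a positive multiple of those of $\Sigma$, so it is
progression-free.

Let $h=\sup_{t\geq T}\big(|\om-\om_0|+t|\nu|\big)$, which is finite. Integrating
the inequalities of Proposition \ref{ode} from infinity gives, for $t\geq T$,
\[
|B|\leq cht^{-3},\qquad |\nu|\leq cht^{-2},\qquad |\om-\om_0|\leq cht^{-1},
\]
with $c$ independent of $T$. Hence $h\leq 2ch/T$, and $h=0$ for large $T$. Any
point of $\gamma$ with $t\geq T$ is as required.

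\emph{Step 2: propagation in $U$.} Let $M_0$ be the component of $U$ containing the
point found in Step 1. Apply Proposition \ref{ode} to any curve in $M_0$ starting
there, with $\om_0$ the initial value of $\om$. By Gronwall's inequality
$\om-\om_0$, $\nu$ and $B$ vanish along the curve. So $D\om=0$ on $M_0$.

It follows that $D\sigma=0$, that is $\Up=-d\log\sigma$. Thus $D$ is the
Levi-Civita connection of $\sigma^{-2}g$, and $\sigma^{-3}\om$ is parallel. The
endomorphism $J(-J^2)^{-1/2}$ is a parallel orthogonal complex structure, so the
metric is K\"ahler.

\emph{Step 3: the boundary of $M_0$.} On $M_0$ the form $\sigma^{-1}\om$ has
constant eigenvalues. In $g$-orthonormal frames it therefore stays in one compact
$O(n)$-orbit $\mathcal O$ of non-degenerate forms, and $\mathcal O=-\mathcal O$. At
a boundary point $q$ of $M_0$ the form $\om$ is degenerate, so $\om(q)=0$.

On $M_0$ we have $\mu=\eta\wedge\om$, so $\tau=0$, and $\Theta=0$ by Lemma
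\ref{lemd}. The wedge product with a non-degenerate two-form is injective on
two-forms, since $n\geq6$. As $W=O(\sigma^2)$, equation \eqref{Theta2} shows that
on $M_0$ near $q$
\[
\Sigma=-\tfrac12|\eta|^2s_\eta^*\om+O(\sigma).
\]
Since $\Sigma$ is bounded, so is $\sigma|\eta|^2$. Hence $K$ and $\mu$ are
$O(\sigma|\eta|)=O(\sqrt\sigma)$, and they vanish at $q$. A non-zero parallel
section has no zeros, so $\Sigma(q)\neq0$. By the last display, $\Sigma(q)$ is a
positive multiple of an element of $\mathcal O$.

Now \eqref{taylor} shows that a punctured ball around $q$ lies in $U$. It is
connected and meets $M_0$, so it lies in $M_0$. The closure of $M_0$ is therefore
open, and equals $M$. The complement of $M_0$ consists of isolated zeros of $\om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Psi$ be parallel with $\Psi(p)\in\cK_p$. In case (i), Lemmas \ref{lemQ} and
\ref{lemN} give a scale in which $\nabla\om$, $\nabla K$ and $\nabla\mu$ vanish at
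$p$. So hypothesis (a) of Theorem \ref{general} holds. In case (ii) hypothesis
(b) holds. In both cases the constant eigenvalues of $\sigma^{-1}\om$ are $\pm i$.
Thus $(\sigma^{-2}g,\sigma^{-3}\om)$ is a K\"ahler structure whose poles are the
zeros of $\om$. Step 3 above shows moreover that $\Psi(q)\in\cK_q$ for every
$q\in M$.

Conversely, a K\"ahler structure with poles defines a parallel section $\Psi$ on
the complement of a discrete set. Near a point $q$ of this set, $\Psi$ is bounded
and has a limit along each radial geodesic. The limits agree, because two points
at distance $r$ from $q$ are joined by a path of length $O(r)$ which avoids $q$.
So $\Psi$ is the radial parallel extension of a vector in $E_q$, and it extends
smoothly across $q$. In the K\"ahler scale $\tau=0$, and so $\Theta=0$. Hence (i)
holds at some point, and $\Psi(p)\in\cK_p$ by the previous paragraph. The two
constructions are mutually inverse.

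Let $M$ be compact, and remove a small $g$-geodesic ball around each pole. Recall
that $-d\log\sigma=-2\,dr/r+O(1)$. For $\hat g$ and the normal pointing towards the
pole, the second fundamental form of each boundary sphere is therefore a positive
multiple of $(2/r-1/r)g+O(1)$. The boundary is strictly convex in a K\"ahler
metric, hence strictly pseudoconvex. A compact connected complex manifold of
complex dimension at least two with strictly pseudoconvex boundary has connected
boundary \cite{KR}. So there is at most one pole. (For the analogous statement on
the ends of ALE K\"ahler manifolds see \cite{HL}.) The assertion about $n=6$ is
contained in Lemma \ref{lemQ}.
\end{proof}

\begin{col}
The conformal class of $g$ contains a K\"ahler structure with poles if and only if
the holonomy group of $\cD$ at $p$ fixes a vector in $\cK_p$. If $(M,g)$ is real
analytic and simply connected, this happens if and only if some vector in $\cK_p$
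is annihilated by the curvature of $\cD$ and all its covariant derivatives at $p$.
\end{col}
\begin{proof}
Parallel sections correspond to vectors fixed by the holonomy group. For an
analytic connection the curvature and its derivatives at $p$ span the holonomy
algebra \cite[Chapter II, \S10]{KN}.
\end{proof}

\noindent{\bf Remark.} In Theorem \ref{general}(a), progression-free cannot be
weakened to non-degenerate, even if $\nabla\om$ vanishes to a prescribed higher
order. For $\zeta\in\C$ let $\Pi(\zeta)$ be the orthogonal projection of $\C^2$ onto
the line $\ell$ spanned by $(1,\zeta^k)$. On $\C\times\C^2$ take
\[
g=|d\zeta|^2+\langle(1+4\Pi)\,\cdot\,,\cdot\,\rangle,\qquad J=(-i)\oplus2i(1+\Pi).
\]
For constant vectors $x\in\C$ and $\xi\in\C^2$ we have
$\nabla_x\xi=\nabla_\xi x=A_x\xi$, where $A_x=2(1+4\Pi)^{-1}\p_x\Pi$. By the
symmetry $\xi\mapsto-\xi$, the Killing--Yano equation reduces to
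\[
2i\,\p_x\Pi+A_xJ-2JA_x-A_{ix}=0 .
\]
The map $\p_x\Pi$ interchanges $\ell$ and $\ell^\perp$. It is complex linear in $x$
on $\ell$, and antilinear on $\ell^\perp$. On these two lines the equation reads
$2+2(4-4-1)=0$ and $2+\frac25(2-8+1)=0$, so it holds. Now $\sigma$ is constant and
$\nabla\om=O(|\zeta|^{k-1})$, but $(\nabla_\xi J)x=-6i(\p_x\Pi)\xi$ for
$\xi\in\ell$, so $\om$ is not parallel. The spectrum contains the progression
$-2i,\,i,\,4i$.

\section{Three-algebras and the obstruction in the Weyl tensor}\label{sec4}
It remains to decide whether the condition $\Theta=0$ follows from $\cQ(\Psi)=0$ at
the same point when $n\geq8$. Let $\langle\cdot,\cdot\rangle$ and $J_0$ be the
standard metric and complex structure on $\C^m$.

\begin{theo}\label{three}
Let $\Theta_0$ be a real four-form on $\C^m$. The following are equivalent.
\begin{enumerate}
\item There are a Riemannian manifold, a parallel section $\Psi$ and a point $p$
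such that $\cQ(\Psi)=0$ at $p$ and
$(T_pM,g,J,\Theta)\cong(\C^m,\langle\cdot,\cdot\rangle,J_0,\Theta_0)$.
\item $\Theta_0$ is primitive, of type $(2,2)$, and
\begin{equation}\label{fund}
\theta_v\cdot\Theta_0=0\quad\text{for all }v\in\C^m,\qquad\text{where }
\theta_v=\Theta_0(v,J_0v,\cdot\,,\cdot\,).
\end{equation}
\end{enumerate}
\end{theo}

A real $(2,2)$-form is the same thing as a tensor $f_{ab\bar c\bar d}$ with the
symmetries of the structure constants of a Hermitian three-algebra \cite{BL}.
After polarisation, \eqref{fund} is the fundamental identity of Bagger and Lambert,
which says that the inner operators are derivations. See \cite{dMFM} and the
references there for the classification of these algebras.

\begin{proof}
$(1)\Rightarrow(2)$. By Lemma \ref{lemQ} only \eqref{fund} needs a proof. Pass to
the scale \eqref{normal}, which does not change $\Theta(p)$. Along the geodesic with
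initial velocity $v$ we have $\dot\om=0$ and $\ddot\om=v\hook\nabla_v\mu=\theta_v$ at
$p$, by \eqref{second}. Differentiating \eqref{weyl} twice gives
\[
\theta_v\cdot C+\om\cdot\ddot C=0 .
\]
The first term lies in the kernel of the skew operator $\om\,\cdot$, since
$\theta_v$ has type $(1,1)$. The second lies in its image. So $\theta_v\cdot C=0$.
By Lemma \ref{lemQ}, $\Theta(p)$ is built from $C$, $\om$ and $g$. All three are
annihilated by $\theta_v$, and \eqref{fund} follows.

$(2)\Rightarrow(1)$. Write $u=u'+u''$ for the splitting of a real vector into its
$(1,0)$ and $(0,1)$ parts. At the point $z\in\C^m$ define
\[
t(u,v,y)=-\operatorname{Re}\Theta_0(u',v',z'',y''),\qquad
\langle Hv,y\rangle=t(z,v,y),
\]
and put
\[
s(u,v,y)=t(J_0u,v,y)=t(u,J_0v,y)=-t(u,v,J_0y).
\]
Both $t$ and $s$ are skew in their first two arguments. The endomorphism $H$ is
symmetric, commutes with $J_0$, and satisfies $Hz=0$ and
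$\langle u,J_0Hv\rangle=\frac14\theta_z(u,v)$. By \eqref{fund} the derivation $J_0H$
therefore annihilates $t$, that is
\begin{equation}\label{der}
s(Hu,v,y)+s(u,Hv,y)=s(u,v,Hy).
\end{equation}
On a small ball around $0$ set
\begin{equation}\label{example}
g(u,v)=\langle(1+H)u,v\rangle,\qquad J=J_0(1+2H),
\end{equation}
so that $\om(u,v)=\langle u,J_0(1+3H+2H^2)v\rangle$.

We claim that $\om$ is a Killing--Yano form. For constant vector fields
$\langle(\p_uH)v,y\rangle=t(u,v,y)+t(u,y,v)$, and the Koszul formula gives
\[
g(\nabla_uv,y)=t(u,y,v)+t(v,y,u).
\]
Consequently
\begin{align*}
(\p_u\om)(u,v)&=3s(u,v,u)+2s(u,Hv,u)+2s(u,v,Hu)-2s(u,Hu,v),\\
-g(\nabla_uu,Jv)&=-2s(u,v,u)-4s(u,Hv,u),\\
g(\nabla_uv,Ju)&=-s(u,v,u)-2s(Hu,v,u)+2s(u,Hu,v).
\end{align*}
The left hand sides add up to $(\nabla_u\om)(u,v)$, and the right hand sides add up
to zero by \eqref{der}. So \eqref{p0} holds with $K=0$.

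Since $H$ is quadratic in $z$, the conditions \eqref{normal} hold at the origin.
For vectors of type $(1,0)$ we have $g(x,y)=0$ and
$\p_x\p_{\bar u}g(y,\bar v)=-\frac12\Theta_0(x,y,\bar u,\bar v)$. At the origin
\[
R_{abcd}=\tfrac12\big(\p_b\p_cg_{ad}+\p_a\p_dg_{bc}-\p_b\p_dg_{ac}-\p_a\p_cg_{bd}\big),
\]
so up to symmetries the only components of the curvature there are
\begin{equation}\label{curv}
R(x,y,\bar u,\bar v)=\Theta_0(x,y,\bar u,\bar v),\qquad
R(x,\bar u,y,\bar v)=\tfrac12\Theta_0(x,y,\bar u,\bar v).
\end{equation}
By Lemma \ref{lemN}, $\Theta(0)=\Theta_0$. As $\tau(0)=0$ and $\Theta_0$ is
primitive, Lemma \ref{lemQ} gives $\cQ(\Psi)=0$ at the origin.
\end{proof}

\begin{col}\label{codim}
If a parallel section satisfies $\cQ(\Psi)=0$ along a non-empty submanifold of
codimension at most seven, then it defines a K\"ahler structure with poles on $M$.

For every even $n\geq8$ there is a polynomial metric on a ball in $\R^n$ which is
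not conformal to a K\"ahler metric on any open set, but which has a parallel
section satisfying $\cQ(\Psi)=0$ along a submanifold of codimension eight.
\end{col}
\begin{proof}
Let $p$ lie on the submanifold, and use the scale \eqref{normal}. Since $\tau$
vanishes along the submanifold, \eqref{second} gives $\xi\hook\Theta=0$ for all $\xi$
tangent to it at $p$. The kernel of a $(2,2)$-form is a complex subspace. So
$\Theta(p)$ is a primitive four-form on a space of complex dimension at most three,
and it vanishes. Now apply Theorem \ref{main}.

For the second part let $x_1,\dots,x_4$ be a unitary basis of $T^{1,0}\C^4$. Define a
real $(2,2)$-form by
\[
\Theta_0(x_\alpha,x_\beta,\bar x_\gamma,\bar x_\delta)=\varepsilon_{\alpha\beta\gamma\delta},
\]
and extend it by zero to $\C^4\times\C^{m-4}$. This is the four-dimensional
three-algebra of Bagger, Lambert and Gustavsson (see \cite{BL}). It is primitive.
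Each $\theta_v$ lies in $\mathfrak{so}(4)\subset\mathfrak u(4)$, which preserves
$\varepsilon$, so \eqref{fund} holds. The structure \eqref{example} is invariant
under translations of $\C^{m-4}$. Hence $\cQ(\Psi)=0$ along $\{0\}\times\C^{m-4}$.

By \eqref{curv} the Ricci tensor vanishes at the origin, so $C=R$ there. View $C$
as the operator $\alpha_{ab}\mapsto\frac12C_{abcd}\alpha^{cd}$ on two-forms. Up to
sign it acts as the Hodge star of $\varepsilon$ on each of $\Lambda^{2,0}\C^4$,
$\Lambda^{0,2}\C^4$ and $\mathfrak{so}(4)\subset\Lambda^{1,1}\C^4$. It is zero on
their orthogonal complement. So it has rank $18$, and its eigenvalues are $0,\pm1$.

Suppose that $C+g\barwedge P'$ is a K\"ahler curvature tensor for some symmetric $P'$
and some orthogonal complex structure $J'$, with two-form $\om'$. Let
$p_1,\dots,p_m$ be the eigenvalues of $P'$ as a $J'$-Hermitian form. A K\"ahler
curvature tensor annihilates $(2,0)$-forms, so the numbers $-(p_i+p_j)$, $i\neq j$,
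are eigenvalues of $C$. It maps $\om'$ to the Ricci form, so in a diagonalising
frame $C\om'$ has the coefficients $(n-4)p_i+2\sum_jp_j$. With the normalisation
$|e_1\wedge e_2|=1$ we obtain
\[
16\sum_ip_i^2\leq(n-4)^2\sum_ip_i^2\leq|C\om'|^2\leq\big|\om'|_{\C^4}\big|^2\leq4 .
\]
Thus $|p_i+p_j|<1$, so $p_i+p_j=0$ for all $i\neq j$, and $P'=0$.

The image of $C$ then consists of endomorphisms which commute with $J'$. Their
common kernel $\C^{m-4}$ is $J'$-invariant, so the image lies in a copy of
$\mathfrak u(4)$. This has dimension $16<18$, which is a contradiction.

The Weyl parts of K\"ahler curvature tensors form a closed set, namely the union of
the $O(n)$-translates of a linear subspace. So $C$ stays outside this set on a
neighbourhood of the origin, and we restrict the metric to a ball inside it.
\end{proof}

\section{Tractors}\label{sec5}
Let $\cT$ be the standard tractor bundle with its Lorentzian metric $h$
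\cite{BEG}. A scale splits it as $\R Y\oplus TM\oplus\R X$, where $X$ and $Y$ are
null, $h(X,Y)=1$, and the line $\R X$ does not depend on the scale. At a given
point, every other null line is $\R Y$ for some scale. The conformally invariant
identification of $E$ with $\Lambda^3\cT$ \cite{GS,DG} is, in our normalisation,
\begin{equation}\label{Phi}
\Phi=Y\wedge\om+\mu+X\wedge Y\wedge K+X\wedge\Sigma .
\end{equation}
Define $\bullet$ on tractor forms by contracting with $h$. Since
$X\hook\Phi=\om-X\wedge K$ and $Y\hook\Phi=Y\wedge K+\Sigma$, we find
\begin{equation}\label{jacobi}
\tfrac12X\wedge(\Phi\bullet\Phi)
=X\wedge\big(Y\wedge\tau+\om\wedge\Sigma+\tfrac12\mu\bullet\mu\big).
\end{equation}
So the two conditions $\tau=0$ and $\Theta=0$ combine into the quadratic equation
\begin{equation}\label{jacW}
X\wedge(\Phi\bullet\Phi-2W)=0 .
\end{equation}

To remove the reference to $X$ from the constraints, we correct $\Phi$ by a Weyl
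term. Put
\[
\Phi^\circ=\Phi-X\wedge\Sigma^C,
\]
with $\Sigma^C=0$ where $\om=0$. The map $\Phi\mapsto\Phi^\circ$ is a conformally
invariant homeomorphism of each fibre. It is homogeneous of degree one, but in
general not linear. Call a tractor three-form $\Xi$ \emph{pure} if its square is
pure trace, that is if
\begin{equation}\label{pure}
\Xi_{ABE}\,\Xi_{CD}{}^E=(h\barwedge S)_{ABCD}\quad\text{for some symmetric }S .
\end{equation}
This is an $O(n+1,1)$-invariant quadratic condition on $\Xi$.

\begin{theo}\label{tractor}
Let $n\geq6$ and let $\Phi\neq0$ be $\cD$-parallel. At a point where $\om\neq0$, the
constraints $\cQ(\Psi)=0$ hold if and only if $\Phi^\circ$ is pure. Moreover, the
following are equivalent.
\begin{enumerate}
\item $\Phi$ corresponds to a K\"ahler structure with poles.
\item $\Phi^\circ$ is pure at every point.
\item At some point $\Phi^\circ$ is pure and \eqref{jacW} holds.
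\end{enumerate}
If $n=6$, equation \eqref{jacW} can be omitted from {\rm(3)}.
\end{theo}

The theorem follows from a description of the pure three-forms, which also shows
that \eqref{pure} extends the self-duality condition of \cite{DT}.

\begin{prop}\label{orbit}
Let $\Xi\neq0$ be a three-form on $\R^{n+1,1}$, with $n$ even. If $n\geq6$, then
$\Xi$ is pure if and only if $\Xi=I\wedge\alpha$, where $I$ is null and $\alpha$ is a
Hermitian two-form on $I^\perp/I$. If $n=4$, then $\Xi$ is pure if and only if it is
self-dual or anti-self-dual.
\end{prop}
\begin{proof}
Let $\Xi$ be pure. The three-forms with $X\wedge(X\hook\Xi)=0$ for all null $X$ form
a proper $O(n+1,1)$-invariant subspace, which is zero by irreducibility. So we can
choose $X$ and $Y$ such that $\Xi$ has the form \eqref{Phi} with $\om\neq0$.
Contracting \eqref{pure} with $X^AX^C$ gives $\om_{bc}\om_d{}^c=S(X,X)g_{bd}$. Thus
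$\om$ is Hermitian, and we can change $Y$ so that $K=0$.

The totally skew part of \eqref{pure} is $\Xi\bullet\Xi=0$. By \eqref{jacobi},
$\om\cdot\mu=0$, and so $\mu=0$. What remains is
\[
0=\tfrac12\,\Xi\bullet\Xi=\om\wedge\Sigma+X\wedge Y\wedge(\om\bullet\Sigma).
\]
If $n\geq6$ this forces $\Sigma=0$, so $\Xi=Y\wedge\om$. Conversely, for Hermitian
$\om$ the form $Y\wedge\om$ satisfies \eqref{pure} with $S=\sigma^2Y\otimes Y$.

If $n=4$, orient $\R^4$ so that $\om$ is self-dual. The last display says that
$\Sigma$ is anti-self-dual, and so $Y\wedge\om+X\wedge\Sigma$ is an eigenvector of the
Hodge star. Conversely, the irreducible summands of $S^2\Lambda^3_\pm$ have
dimensions $35$ and $20$, while those of the trace-free part of $S^2\Lambda^2$ have
dimensions $84$ and $15$. By Schur's lemma every element of $\Lambda^3_\pm$ is pure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tractor}]
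Suppose that $\Phi^\circ=I\wedge\alpha$ at a point, as in Proposition \ref{orbit}. If
$I$ is proportional to $X$, this is condition (ii) of \S\ref{sec3}. Otherwise choose
a scale with $Y$ proportional to $I$. Then $\om$ is Hermitian, $K=\mu=0$ and
$\Sigma=\Sigma^C$, so \eqref{Q} holds. Conversely, if \eqref{Q} holds at a point,
then $\Phi^\circ=Y\wedge\om$ in a scale where $K$ vanishes there. Thus $\Phi^\circ$ is
pure exactly where \eqref{Q} or (ii) holds.

It follows that (3) says that $\Psi(p)\in\cK_p$ for some $p$. Theorem \ref{main}
gives the equivalence of (1) and (3), the implication from (1) to (2), and the claim
for $n=6$. Finally, if (2) holds then $\tau=0$ on the non-empty open set where
$\om\neq0$. So $\Theta=0$ there by Lemma \ref{lemd}, and (3) holds.
\end{proof}

\noindent{\bf Remark.} The equation $\Xi\bullet\Xi=0$ is the Jacobi identity for the
bracket with structure constants $\Xi_{AB}{}^C$. The forms $I\wedge\alpha$ give the
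oscillator algebras with equal frequencies, which appear in Medina's classification
of Lorentzian metric Lie algebras \cite{Med}. The Lie algebras defined by self-dual
three-forms in six dimensions were studied in \cite{CFS}.

\section{Outlook}
In every even dimension $n\geq6$, the conformal-to-K\"ahler problem now separates
into a linear problem and an algebraic one. One finds the subspace of $E_p$ fixed by
the holonomy of $\cD$, and intersects it with the explicit cone $\cK_p$. The
intersection parametrises the K\"ahler structures with poles in the conformal class.

Two questions remain. Theorem \ref{three} determines the value of $\Theta$ at a point
from which the constraints $\cQ(\Psi)=0$ fail to propagate, but it does not classify
the metrics near such a point. The construction \eqref{example} gives a Killing--Yano
form for every Hermitian three-algebra, primitive or not, and may be a starting point
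for such a classification. Secondly, our analysis of the zeros of $\om$ uses the
compactness of $O(n)$. We have not determined where a pseudo-K\"ahler scale can
degenerate in indefinite signature.

\end{document}
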